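\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda^{\alpha}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Collapse and evaporation]{Collapse and evaporation\\ in a nonlocal model of chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the parabolic-elliptic Keller--Segel system with fractional diffusion of order $\alpha\in(0,2)$ in $\R^d$, $d\ge2$, after the blowup time, without symmetry or smallness assumptions. Solutions are continued globally as measures, and all their singularities disappear: a solution of mass $M$ is classical after the time $CM^{\alpha/(d-\alpha)}$. This time is optimal up to the constant, because concentrated data collapse to a Dirac mass which lives that long. In the plane, the singular set of every weak solution has finite $(2-\alpha)$-dimensional Hausdorff measure at every positive time, and every Dirac mass is surrounded by the same profile $c_*|x|^{-\alpha}$.
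\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Formulation of the problem}
This paper is about the fate of singularities in the system
\begin{equation}\label{KS}
u_t+\La u+\nabla\cdot(u\nabla v)=0,\qquad \Delta v+u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
posed in $\R^d$, $d\ge2$, with $\La=(-\Delta)^{\alpha/2}$ and $0<\alpha<2$. It describes cells of density $u$ which move by L\'evy flights and drift towards a signal $v$ that they produce. We use the formulas
\[
\La f(x)=\A\ {\rm P.V.}\!\int\frac{f(x)-f(y)}{|x-y|^{d+\alpha}}\dd y,\qquad
\A=\frac{2^\alpha\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}|\Gamma(-\frac\alpha2)|},
\]
and
\[
\nabla v=F*u,\qquad F(z)=-\frac{z}{\sigma_d|z|^d},
\]
where $\sigma_d$ is the area of the unit sphere. The datum $u_0$ is a nonnegative measure of finite mass $M>0$. The scaling
\begin{equation}\label{scal}
u_\lambda(x,t)=\lambda^\alpha u(\lambda x,\lambda^\alpha t)
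\end{equation}
preserves \eqref{KS} and multiplies the mass by $\lambda^{\alpha-d}$. So the problem is mass supercritical, and the time scale attached to the mass is $M^{\alpha/(d-\alpha)}$.

\subsection*{The classical planar case after blowup}
For $\alpha=d=2$, solutions of mass greater than $8\pi$ blow up \cite{JL,BDP}, and they do so by forming Dirac masses \cite{SS}. The later motion of these aggregates was derived formally by Vel\'azquez \cite{V}. Global measure-valued solutions were constructed by Poupaud \cite{Po}, Dolbeault and Schmeiser \cite{DS}, and Luckhaus, Sugiyama and Vel\'azquez \cite{LSV}; see \cite{CLW} for a recent local theory. The singularities are permanent: by the virial identity, a solution with $M>8\pi$ and finite second moment cannot be classical on any interval $(T,\infty)$.

\subsection*{The classical case in higher dimensions}
For $\alpha=2$ and $d\ge3$, the evolution after blowup has been studied under radial symmetry, formally in \cite{SC} and rigorously by Fl\"uchter \cite{Fl}. In the latter work, set in a ball, a Dirac mass which has once appeared increases strictly and absorbs the whole population as $t\to\infty$. For radially decreasing measure solutions of the equation without diffusion, see \cite{BGL}.

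\subsection*{Fractional diffusion}
Chemotaxis with fractional diffusion was studied in one dimension in \cite{E,BC}. For $d\ge2$, small data give global solutions and concentrated data blow up \cite{BK,LRZ,HL,BCKZ,LS}. Biler, Karch and Zienkiewicz \cite{BKZ} constructed large global radial solutions below a singular steady state $s(\alpha,d)|x|^{-\alpha}$, and gave radial blowup criteria in Morrey norms; see also \cite{BZ}. All these results for $d\ge2$ stop at the first singularity. We know of no earlier description of what follows it.

The closest precedents for our main theorem concern active scalars. Viscosity solutions of the supercritical Burgers and quasi-geostrophic equations become smooth after a finite time \cite{Si,CCS,Da,Ki}. For $d=1$, system \eqref{KS} is the derivative of the fractional Burgers equation, so Kiselev's theorem \cite{Ki} is a one-dimensional counterpart of our result. Those proofs start from a maximum principle for the transported scalar. For $d\ge2$, the drift in \eqref{KS} is compressible and unbounded, and the solution is only a measure.

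\subsection*{Brief description of results in this work}
We show that, for every $\alpha<2$, chemotactic collapse is temporary. Theorem \ref{main} continues solutions for all times and shows that they are classical after the time $CM^{\alpha/(d-\alpha)}$. Theorem \ref{collapse} shows that concentrated solutions put almost all their mass at one point for a time of the same order. In the plane, we describe the singular stage for \emph{all} weak solutions. Theorem \ref{partial} is a partial regularity theorem in the spirit of \cite{CKN}, valid on every time slice. Theorem \ref{halo} identifies the profile around each Dirac mass.

Several tools are borrowed. The symmetrized weak formulation and the diagonal defect measure come from \cite{SS,Po,DS}. Truncations $(u-\lambda)_+$ have been used in chemotaxis since \cite{JL}, and for fractional diffusion in \cite{BC}. De Giorgi's iteration for nonlocal drift-diffusion equations, and the use of a frame moving with an averaged drift, go back to \cite{CV}. Local moments are used to prove blowup in \cite{BCKZ,BKZ}.

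The results are stated in Section \ref{sec:res}. Theorem \ref{main} is proved in Sections \ref{sec:evap} and \ref{sec:weak}. Theorems \ref{partial}, \ref{collapse} and \ref{halo} are proved in Sections \ref{sec:partial}, \ref{sec:dirac} and \ref{sec:halo}, respectively.

\subsection*{Notation}
We write $\jp x=(1+|x|^2)^{1/2}$, $\omega(x)=\jp x^{-2}$ and $B_R=B(0,R)$. The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, and $P_t$ is the kernel of $e^{-t\La}$. Narrow convergence of measures means convergence against bounded continuous functions. Positive constants $c,C$ may change from line to line. Unless we say otherwise, they depend only on $\alpha$, $d$ and the mollifier fixed below.

\section{Statement of results}\label{sec:res}

For a function $\varphi$ and a measure $\mu$, put
\[
Q_\varphi(x,y)=\tfrac12\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot F(x-y)\quad(x\ne y),\qquad Q_\varphi(x,x)=0,
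\]
and $\Q(\varphi,\mu)=\iint Q_\varphi\dd\mu\dd\mu$. Then $|Q_\varphi|\le C\|D^2\varphi\|_\infty|x-y|^{2-d}$. If $\mu$ has a bounded integrable density, then $\Q(\varphi,\mu)=\int\nabla\varphi\cdot(F*\mu)\dd\mu$.

Let $u(t)$, $t\ge0$, be a measurable family of nonnegative measures of mass $M$ such that $\iint_{x\ne y}|x-y|^{2-d}\dd u(t)\dd u(t)$ is locally integrable in $t\in[0,\infty)$. Let $\nu$ be a Radon measure on $\R^d\times[0,\infty)$ with values in nonnegative symmetric matrices. We call $u$ a \emph{weak solution with defect $\nu$} if
\begin{equation}\label{weak}
\int\varphi(\cdot,0)\dd u_0+\int_0^\infty\Big(\int(\varphi_t-\La\varphi)\dd u(t)+\Q(\varphi,u(t))\Big)\dd t=\int D^2\varphi:{\rm d}\nu
\end{equation}
for all $\varphi\in C_c^\infty(\R^d\times[0,\infty))$. If $\nu=0$, we call $u$ a \emph{weak solution}. When $d=2$, or when $u$ is bounded, we take the narrowly continuous representative of a weak solution. Note that for $d=2$ the integrability condition holds automatically.

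To construct solutions, fix a radial function $0\le j\in C_c^\infty(B_1)$ with integral one. Put $j_\e=\e^{-d}j(\cdot/\e)$ and $F_\e=j_\e*F$. For $\e\in(0,1)$, let $u_\e$ be the global smooth solution of
\begin{equation}\label{reg}
u_t+\La u+\nabla\cdot\big(u\,(F_\e*u)\big)=0,\qquad u(0)=j_\e*(\mathbf 1_{B_{R_\e}}u_0),
\end{equation}
where $R_\e\to\infty$ as $\e\to0$. We call $u$ a \emph{limit solution} if, along some sequence $\e\to0$, $u_\e(t)\to u(t)$ narrowly for every $t\ge0$.

\begin{theorem}[Global solutions and evaporation of singularities]\label{main}
Let $d\ge2$, $\alpha\in(0,2)$, and let $u_0$ be a nonnegative measure of mass $M$. If $d\ge3$, assume that $u_0$ has a finite second moment.
\begin{itemize}
\item[(i)] Limit solutions exist, and each is a weak solution with a defect $\nu$. If $d=2$, or if $u_0$ is radial, then $\nu=0$. If $u_0\in L^\infty$, each limit solution coincides with the classical solution up to the blowup time.
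\item[(ii)] There is $C_0=C_0(\alpha,d)$ such that every limit solution is classical for
\[
t>T_*=(C_0M)^{\alpha/(d-\alpha)},
\]
and satisfies there $\|u(t)\|_\infty\le C_0Mt^{-d/\alpha}$. Moreover, for $1\le p\le\infty$,
\begin{equation}\label{asym}
t^{\frac d\alpha(1-\frac1p)}\|u(t)-MP_t\|_p\to0\qquad\text{as }t\to\infty.
\end{equation}
\end{itemize}
\end{theorem}

The next theorem shows that the singularities which disappear can be as strong as the mass allows.

\begin{theorem}[Formation of Dirac masses]\label{collapse}
Put $I_0=\int|x|^2\dd u_0$ and $T_M=M^{\alpha/(d-\alpha)}$. For each $\eta\in(0,1)$ there are $c_\eta,C_\eta>0$, independent of $u_0$, with the following properties.
\begin{itemize}
\item[(i)] If $d=2$, every weak solution has an atom of mass at least $(1-\eta)M$ at every time $t>0$ with $C_\eta I_0M^{-2}\le t\le c_\eta T_M$.
\item[(ii)] If $d\ge3$ and $I_0\le c_\eta^2M^{1+2/(d-\alpha)}$, every limit solution has such an atom for all $t$ in a subset of $(0,c_\eta T_M)$ of measure at least $(1-\eta)c_\eta T_M$.
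\end{itemize}
\end{theorem}

\begin{remark}
Take any smooth datum of mass $M$ supported in a sufficiently small ball. Its solution blows up, gathers $99\%$ of its mass at one point, releases all of it in finite time, and then spreads like the stable law. In particular, $T_*$ is optimal up to the constant $C_0$.
\end{remark}

In the plane, no reference to an approximation is needed. We call $(x,t)$, $t>0$, \emph{regular} if $u$ has a bounded density in a space-time neighborhood of $(x,t)$. Let $S_t$ be the set of $x$ for which $(x,t)$ is not regular.

\begin{theorem}[Partial regularity in the plane]\label{partial}
Let $d=2$ and $\alpha\in(0,2)$. There are $\e_*,C>0$ such that every weak solution of mass $M$ has the following properties.
\begin{itemize}
\item[(i)] For every $t>0$, the set $S_t$ is compact,
\[
S_t=\Big\{x:\ \limsup_{r\to0}r^{\alpha-2}u(t)(B(x,r))\ge\e_*\Big\},\qquad\text{and}\qquad \mathcal H^{2-\alpha}(S_t)\le CM.
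\]
\item[(ii)] For $t>(CM)^{\alpha/(2-\alpha)}$ the solution is classical and $\|u(t)\|_\infty\le CMt^{-2/\alpha}$. Relation \eqref{asym} holds.
\item[(iii)] If $u_0\in L^\infty$, then $u$ coincides with the classical solution up to the blowup time.
\end{itemize}
\end{theorem}

\begin{theorem}[Universal profile around a Dirac mass]\label{halo}
Let $d=2$, $\alpha\in(0,2)$, and let $u$ be a weak solution with $u(t_0)(\{x_0\})=m>0$ for some $t_0\ge0$. There is a continuous curve $X$ on an interval $[t_0,t_0+h_0]$, with $X(t_0)=x_0$, such that $u(t)$ has an atom at $X(t)$, and the mass of this atom tends to $m$ as $t\searrow t_0$. If $h,r\to0$ and $r^\alpha/h$ stays bounded, then
\begin{equation}\label{haloeq}
\frac1h\int_{t_0}^{t_0+h}r^\alpha u\big(X(t)+rx,t\big)\dd t\ \longrightarrow\ \frac{c_*}{|x|^\alpha},\qquad
c_*=\frac{2\pi\A}{\alpha}=2^\alpha\frac{\Gamma(1+\frac\alpha2)}{\Gamma(1-\frac\alpha2)},
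\end{equation}
vaguely as measures on $\R^2\setminus\{0\}$.
\end{theorem}

\begin{remark}
The profile in \eqref{haloeq} is isotropic and does not depend on $m$. The reason is a balance of fluxes. Jumps carry mass from the atom across the circle of radius $r$ at the rate $mc_*r^{-\alpha}$, while the atom pulls a surrounding density $u(r)$ back at the rate $mu(r)$. The constant $c_*$ tends to $0$ as $\alpha\to2$. It is the number $\A\sigma_d/\alpha$ which is compared with $s(\alpha,d)$ in \cite[Section 4]{BKZ}.
\end{remark}

\begin{remark}
We do not prove uniqueness after blowup; the theorems apply to every continuation in the stated class. For nonradial data in dimensions $d\ge3$, we prove neither that $\nu=0$ before $T_*$ nor a partial regularity theorem.
\end{remark}

\section{The evaporation estimate}\label{sec:evap}

In this section $u=u_\e$ and $b=F_\e*u$. For fixed $\e$, all derivatives of $b$ are bounded in terms of the mass, so \eqref{reg} has a unique global smooth solution. It is nonnegative, and its mass is constant and at most $M$. Comparison with $e^{Ct}\jp x^{-d-\alpha}$ shows that $u$ and its derivatives are $O(\jp x^{-d-\alpha})$, locally uniformly in $t$. This justifies the integrations by parts below. Since $\nabla\cdot b=-j_\e*u$, the maximum principle gives
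\begin{equation}\label{maxp}
\|u(s)\|_\infty\le2K\quad\Longrightarrow\quad\|u(t)\|_\infty\le4K\ \text{ for } s\le t\le s+\tfrac1{4K}.
\end{equation}

The main point is that diffusion removes mass from a level set at a rate controlled by the volume of that set, however concentrated the mass is inside it.

\begin{lemma}\label{level}
For $\lambda>0$, let $H(\lambda,t)=\int(u-\lambda)_+\dd x$ and $V(\lambda,t)=|\{u(t)>\lambda\}|$. For almost every $t$,
\[
H_t\le\lambda H+\lambda^2V-c_0V^{-\alpha/d}H,
\]
where $c_0=c_0(\alpha,d)>0$ and the last term is zero if $V=0$.
\end{lemma}

\begin{proof}
Let $E=\{u>\lambda\}$, so that $H_t=\int_Eu_t$. Since $\int\nabla\cdot((u-\lambda)_+b)=0$ and $u\le(u-\lambda)_++\lambda$,
\[
-\int_E\nabla\cdot(ub)=\lambda\int_Ej_\e*u\le\lambda(H+\lambda V).
\]
By antisymmetry, jumps inside $E$ cancel. Therefore
\[
\int_E\La u=\A\int_E\int_{E^c}\frac{u(x)-u(y)}{|x-y|^{d+\alpha}}\dd y\dd x\ge\A\int_E(u(x)-\lambda)\int_{E^c}\frac{{\rm d}y}{|x-y|^{d+\alpha}}\dd x.
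\]
Among sets of volume $V$, the inner integral is smallest for the ball centered at $x$, where it equals $cV^{-\alpha/d}$.
\end{proof}

\begin{proposition}\label{evap}
There is $C_0=C_0(\alpha,d)$ such that $\|u_\e(t)\|_\infty\le C_0Mt^{-d/\alpha}$ for all $\e$ and all $t\ge(C_0M)^{\alpha/(d-\alpha)}$.
\end{proposition}

\begin{proof}
Fix such a $t$, with $C_0$ to be chosen, and put $\lambda=C_0Mt^{-d/\alpha}$. Then $\lambda t\le1$. Define
\[
\lambda_k=(1-2^{-k})\lambda,\qquad t_k=(1-2^{-k})t,\qquad H_k=\sup_{t_k\le s\le t}H(\lambda_k,s),\qquad y_k=\frac{H_k}{\lambda t^{d/\alpha}},
\]
where $H(0,s)$ is the mass. Let $q=2^{1+d/\alpha}$. We claim that $y_k\le C_0^{-1}q^{-k}$. This holds for $k=0$. Assume it for $k$; we may suppose that $H_k>0$.

For $s\in[t_k,t]$, Chebyshev's inequality gives $V(\lambda_{k+1},s)\le V_k:=2^{k+1}H_k/\lambda$. The rate $a_k=c_0V_k^{-\alpha/d}$ satisfies
\begin{equation}\label{ak}
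a_kt=c_0(2^{k+1}y_k)^{-\alpha/d}\ge c_0(C_0/2)^{\alpha/d}\,2^k\ge 2^{k+3}q,
\end{equation}
if $C_0$ is large. In particular $a_k\ge2\lambda$, and Lemma \ref{level} yields
\[
\partial_sH(\lambda_{k+1},s)\le-\tfrac12a_kH(\lambda_{k+1},s)+\lambda^2V_k\qquad\text{on }[t_k,t].
\]
We integrate from $t_k$, and use $t_{k+1}-t_k=2^{-k-1}t$, $e^{-z}\le1/z$ and $\lambda t\le1$:
\[
H_{k+1}\le H_k\exp(-2^{-k-2}a_kt)+\frac{2\lambda^2V_k}{a_k}\le\frac{2^{k+3}}{a_kt}H_k.
\]
By \eqref{ak}, $H_{k+1}\le H_k/q$, which proves the claim. Letting $k\to\infty$, we get $H(\lambda,t)=0$.
\end{proof}

Bounded solutions are smooth, also when $\alpha\le1$.

\begin{lemma}\label{smooth}
Suppose that $\|u(t)\|_1+\|u(t)\|_\infty\le K$ on $[t_1,t_2]$. Then, for every integer $k\ge1$,
\[
\|\nabla^ku(t)\|_2\le C(k,K)\big(1+(t-t_1)^{-k/\alpha}\big),\qquad t_1<t\le t_2,
\]
uniformly in $\e$. The same holds if $F_\e$ is multiplied by a factor in $[0,1]$.
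\end{lemma}

\begin{proof}
Let $y=\|\nabla^ku\|_2^2$ and $D=\|\Lambda^{\alpha/2}\nabla^ku\|_2^2$. The Leibniz rule, with one integration by parts in the top order term, gives
\[
\tfrac12y'+D\le C\sum_{i=0}^k\int|\nabla^ku|\,|\nabla^{i+1}b|\,|\nabla^{k-i}u|.
\]
By the Calder\'on--Zygmund theorem, $\|\nabla^{i+1}b\|_p\le C_p\|\nabla^iu\|_p$ for $1<p<\infty$. For $i\ge1$, we apply H\"older's inequality with exponents $2$, $2k/i$, $2k/(k-i)$, and the Gagliardo--Nirenberg inequality $\|\nabla^iu\|_{2k/i}\le C\|u\|_\infty^{1-i/k}y^{i/2k}$. These terms are at most $Cy$. For $i=0$, take $p$ so large that $H^{\alpha/4}\subset L^{2p'}$. This term is at most $C\|\nabla b\|_p\|\nabla^ku\|_{2p'}^2\le\frac12D+Cy$. Finally, interpolation gives $y^{1+\alpha/2k}\le C\|u\|_2^{\alpha/k}D$. Hence $y'+cy^{1+\alpha/2k}\le Cy$, which implies the estimate.
\end{proof}

\section{Global-in-time weak solutions}\label{sec:weak}

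By Newton's theorem, $F_\e(z)=F(z)\int_{|y|<|z|}j_\e(y)\dd y$. So $F_\e$ points towards the origin, $|F_\e|\le|F|$, and $F_\e=F$ outside $B_\e$. Put
\[
\E_\e[f]=\iint|x-y|\,|F_\e(x-y)|\,f(x)f(y)\dd x\dd y.
\]
Symmetrizing the drift term, we obtain
\begin{equation}\label{BV}
\Big|\frac{\rm d}{{\rm d}t}\int\varphi u_\e\Big|\le M\|\La\varphi\|_\infty+\|D^2\varphi\|_\infty\,\E_\e[u_\e].
\end{equation}
For $d=2$ we have $\E_\e[u_\e]\le M^2/2\pi$. For $d\ge3$ one would like to bound $\E_\e$ by the virial identity, but the jumps make the second moment infinite at once. We use instead the second moment of the dense part of $u_\e$.

\begin{lemma}\label{energy}
Let $d\ge3$. There is $C=C(\alpha,d,M)$ such that
\[
\int_0^t\E_\e[u_\e]\dd s\le Ce^{Ct}\Big(t+\int|x|^2u_\e(0)\dd x\Big).
\]
\end{lemma}

\begin{proof}
Let $g(s)=s/(1+s)$ and $\beta(s)=sg(s)=s-g(s)$. Then $\beta$ is convex, $\beta'\le2g$ and $s\beta'-\beta=g^2\le g$. As $g$ is increasing,
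\begin{equation}\label{young}
g(s)s'\le\beta(s)+\beta(s')\qquad\text{for } s,s'\ge0.
\end{equation}
Write $u=u_\e$. The moment $Y=\int|x|^2\beta(u)$ is finite because $\beta(u)=O(\jp x^{-2d-2\alpha})$, and
\[
Y'=2\int\beta(u)\,x\cdot(F_\e*u)+\int|x|^2g(u)^2\,j_\e*u-\int|x|^2\beta'(u)\La u.
\]

In the first term, substitute $u=\beta(u)+g(u)$. The part with $\beta(u)$ equals $-\E_\e[\beta(u)]$ by symmetrization. Since $g(u)\le1$ and $\int g(u)\le M$, the field $F_\e*g(u)$ is bounded, so the other part is at most $C(Y+1)$. For the same reason, $\E_\e[u]\le\E_\e[\beta(u)]+C$. By \eqref{young}, the second term is at most $C(Y+1)$.

In the third term, we separate the jumps of length less than one. By convexity, $\beta'(u(x))(u(y)-u(x))\le\beta(u(y))-\beta(u(x))$. The generator of the short jumps is symmetric and maps $|x|^2$ to a constant, so they contribute at most $C\int\beta(u)\le C$. With $J(z)=\A|z|^{-d-\alpha}\mathbf 1_{|z|\ge1}$, the long jumps contribute at most
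\[
2\iint|x|^2g(u(x))\,J(x-y)\,u(y)\dd y\dd x.
\]
On the set $\jp x\le2\jp y$, this is at most $C(Y+1)$ by \eqref{young}. On its complement, $J(x-y)\le C\jp x^{-d-\alpha}$, and \eqref{young} gives the bound
\[
C\int|x|^2g(u)\jp x^{-d-\alpha}\le C\int|x|^2\big(\beta(u)+\jp x^{-2d-2\alpha}\big)\le C(Y+1).
\]
Altogether $Y'+\E_\e[u]\le C(Y+1)$, and Gronwall's lemma applies.
\end{proof}

\begin{lemma}\label{compact}
If $\int_0^T\E_\e[u_\e]\dd t$ is bounded uniformly in $\e$, then a subsequence of $u_\e(t)$ converges narrowly for every $t\in[0,T]$. Each such limit is a weak solution with a defect $\nu$ on $[0,T)$. The defect vanishes on time intervals on which the $u_\e$ are uniformly bounded.
\end{lemma}

\begin{proof}
Inequality \eqref{BV}, applied to a cutoff of the exterior of a large ball, gives tightness uniformly in $\e$ and $t$. It also bounds the variation of $t\mapsto\int\varphi u_\e$. Helly's theorem and a diagonal argument give the limit $u(t)$, which has mass $M$.

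With $z=x-y$, consider the matrix-valued measures
\[
\Sigma_\e=\frac{z\otimes z}{2|z|}\,|F_\e(z)|\,u_\e(x,t)u_\e(y,t)\dd x\dd y\dd t.
\]
They have bounded total mass, so we may assume that they converge vaguely to a measure $\Sigma$. The drift term in the weak form of \eqref{reg} is
\[
-\int\Big(\int_0^1D^2\varphi(y+\theta z,t)\dd\theta\Big):{\rm d}\Sigma_\e.
\]
The matrix in parentheses is continuous and vanishes at infinity, so we can pass to the limit. Off the diagonal $\{x=y\}$, the measure $\Sigma$ is given by the same formula with $F$ and $u$, because $F_\e=F$ outside $B_\e$. This part yields $\int\Q(\varphi,u)\dd t$. Let $\nu$ be the restriction of $\Sigma$ to the diagonal. Then \eqref{weak} holds. If $u_\e\le K$, the part of $\E_\e[u_\e]$ coming from $|z|<\delta$ is at most $CKM\delta^2$, so $\nu=0$.
\end{proof}

\begin{lemma}\label{nodefect}
If $d=2$, or if $u_0$ is radial, then $\nu=0$.
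\end{lemma}

\begin{proof}
Fix a bounded, smooth, radial, nondecreasing function $\varphi$ which equals $|x|^2$ near $0$ and is constant outside $B_1$. Put $\varphi_\delta=\delta^2\varphi(\cdot/\delta)$. Then
\begin{equation}\label{small}
\varphi_\delta=O(\delta^2),\quad\nabla\varphi_\delta=O(\delta),\quad D^2\varphi_\delta=O(1),\quad\La\varphi_\delta=O(\delta^{2-\alpha}).
\end{equation}

\emph{The case $d=2$.} Here $\tr\Sigma_\e\le(4\pi)^{-1}u_\e\otimes u_\e\dd t$. So $\nu$ is carried by the set where $u(t)(\{x\})>0$. By \eqref{BV}, the convergence $u_\e\to u$ is uniform in $t$. Hence $\varphi_\delta*u_\e$ converges to $\Phi=\varphi_\delta*u$ uniformly, with all spatial derivatives. We differentiate $\int(\varphi_\delta*u_\e)u_\e$ in time and let $\e\to0$:
\[
\frac12\Big[\int\Phi\dd u\Big]_0^T=\int_0^T\Big(-\int\La\Phi\dd u+\Q(\Phi,u)\Big)\dd t-\int_{t\le T}D^2\Phi:{\rm d}\nu.
\]
Now let $\delta\to0$ and use \eqref{small}. The left-hand side and the diffusion term tend to zero. The kernel $Q_\Phi$ is bounded, and it tends to zero pointwise because $\nabla\Phi\to0$. Finally, $D^2\Phi$ is bounded and converges pointwise to $2u(t)(\{x\})$ times the identity. Thus $\int u(t)(\{x\})\dd\tr\nu=0$, and $\nu=0$.

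\emph{The radial case.} For $|x|\ge r_0$ and $s<r_0/2$, a radial measure of mass $M$ gives $B(x,s)$ mass at most $CM(s/r_0)^{d-1}$. So the part of $\E_\e$ coming from $|x|\ge r_0$, $|x-y|<\delta$ is $O(\delta)$. Therefore $\nu$ is carried by $\{x=0\}$. For almost every $t$, dominated convergence gives
\[
\Q(\varphi_\delta,u)=\lim_{\kappa\to0}\int\nabla\varphi_\delta\cdot(F_\kappa*u)\dd u\le0,
\]
since the field of a radial measure points towards the origin. Take $\zeta(t)\varphi_\delta(x)$ in \eqref{weak}, with $\zeta\ge0$; this is allowed because mass is conserved. By \eqref{small}, $2\int\zeta\dd\tr\nu\le O(\delta^{2-\alpha})$. So $\nu=0$.
\end{proof}

\begin{lemma}\label{unique}
Let $u$ be a weak solution which is bounded on $[0,T]$. Then $u$ is the only bounded weak solution with its datum, it is smooth for $0<t\le T$, and $u_\e(t)\to u(t)$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
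Uniqueness follows by Yudovich's argument \cite{Y}. Let $u_1,u_2$ be two such solutions. Put $f=u_1-u_2$, $b_1=F*u_1$ and $w=F*f$. Then $f_t+\La f+\nabla\cdot(fb_1+u_2w)=0$, with $fb_1+u_2w$ bounded in $L^2$. By Duhamel's formula, $w\in C([0,T];L^2)$ and $w(0)=0$. Since $w$ is a gradient, $fw=-\nabla\cdot(w\otimes w-\frac12|w|^2{\rm Id})$. Moreover $w$ is bounded, and $\|\nabla b_1\|_p\le Cp$ for $p\ge2$, with constants depending on the solutions. Hence
\[
\frac{\rm d}{{\rm d}t}\|w\|_2^2\le C\int(|\nabla b_1|+u_2)|w|^2\le Cp\,\|w\|_2^{2-2/p}.
\]
So $\|w(t)\|_2^2\le(Ct)^p$ for all $p\ge2$. This gives $w=0$ for $t<1/C$, and then on $[0,T]$.

Let $u\le K$. By \eqref{maxp}, the $u_\e$ are uniformly bounded for $t\le1/4K$, and so is $\E_\e[u_\e]$. By Lemma \ref{compact} and uniqueness, they converge to $u$ on this interval. By Lemma \ref{smooth}, $u$ is smooth there for $t>0$, and the convergence at $t=1/4K$ is uniform in $x$. Thus $u_\e\le2K$ at this time for small $\e$, and the argument can be repeated.
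\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Lemmas \ref{energy}--\ref{unique}. Proposition \ref{evap} gives the bound in (ii). By Lemmas \ref{smooth} and \ref{compact}, $u$ is classical for $t>T_*$.

To prove \eqref{asym}, put $\lambda=t^{1/\alpha}$ and $U_t(x)=\lambda^du(\lambda x,t)$. The functions $\lambda^du_\e(\lambda x,\lambda^\alpha s)$ solve \eqref{reg} with the kernel $\lambda^{\alpha-d}F_{\e/\lambda}$. For large $\lambda$, they are uniformly bounded for $s\in[\frac12,1]$. By Lemma \ref{smooth}, $U_t$ is bounded in every $H^k$.

Fix $t_1>T_*$ and $\varphi\in C_c^\infty(\R^d)$. Testing with $P_{t-s}*\varphi(\cdot/\lambda)$, we get
\[
\Big|\int\varphi\,U_t-\int\big(P_{t-t_1}*\varphi(\cdot/\lambda)\big)u(t_1)\Big|\le\frac{M\|\nabla\varphi\|_\infty}{\lambda}\int_{t_1}^t\|F*u(s)\|_\infty\dd s.
\]
Since $\|F*u(s)\|_\infty\le CMs^{-(d-1)/\alpha}$ and $d>\alpha$, the right-hand side tends to zero. The second integral on the left tends to $M\int\varphi P_1$. So $U_t\to MP_1$ vaguely, with no loss of mass. Together with the $H^k$ bounds, this gives convergence in $L^1\cap L^\infty$, which is \eqref{asym}.
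\end{proof}

\section{Partial regularity in the plane}\label{sec:partial}

In this section $d=2$ and $u$ is any weak solution. By approximation,
\begin{equation}\label{ident}
\frac{\rm d}{{\rm d}t}\int\varphi\dd u=\int(\varphi_t-\La\varphi)\dd u+\Q(\varphi,u)
\end{equation}
for almost every $t$, whenever $\varphi,\varphi_t,\nabla\varphi,D^2\varphi$ are bounded and continuous. The function $t\mapsto\int\varphi\dd u$ is then Lipschitz.

The kernel $P_t$ is positive and satisfies
\begin{equation}\label{kernel}
|\nabla^kP_t(x)|\le C(t^{1/\alpha}+|x|)^{-2-k},\qquad k=0,1,2.
\end{equation}
This follows from the bound $P_1\le C\jp x^{-d-\alpha}$ in every dimension \cite{BG} and the identity $\nabla P^{(d)}_t=-2\pi xP^{(d+2)}_t$ \cite{BJ}. We also use $|\La\omega|\le C\omega$, which is seen by splitting the integral at $|x-y|=\jp x/2$.

The scale invariant quantity to be controlled is
\[
\Theta(x,t,r)=r^\alpha\int\frac{u(t)({\rm d}y)}{r^2+|x-y|^2}.
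\]
It is continuous in all variables. The first lemma says that, in a suitable moving frame, the drift term is quadratic in $\Theta$.

\begin{lemma}\label{comm}
Let $G$ be a bounded vector field with $G=F$ outside $B_1$. If $|\nabla^k\varphi|\le B\jp x^{-2-k}$ for $k=1,2$, then every finite measure $\mu\ge0$ satisfies
\[
\Big|\Q(\varphi,\mu)-(G*\mu)(0)\cdot\int\nabla\varphi\dd\mu\Big|\le CB\Big(\int\omega\dd\mu\Big)^2,
\]
where $C$ depends on $\sup|G|$.
\end{lemma}

\begin{proof}
The expression under the modulus is $\iint k\dd\mu\dd\mu$, with
\[
k(x,y)=Q_\varphi(x,y)-\tfrac12\nabla\varphi(x)\cdot G(-y)-\tfrac12\nabla\varphi(y)\cdot G(-x).
\]
We show that $|k|\le CB\,\omega(x)\omega(y)$. By symmetry, let $\jp x\le\jp y$.

If $\jp y\le4\jp x$, each term is at most $CB\jp x^{-4}$. For $Q_\varphi$, use the bound on $D^2\varphi$ when $|x-y|\le\jp x/2$, and the bound on $\nabla\varphi$ otherwise.

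If $\jp y>4\jp x$, then $|y|>3$ and $|x|\le|y|/3$. In this case
\[
2k=\nabla\varphi(x)\cdot\big(F(x-y)-F(-y)\big)+\nabla\varphi(y)\cdot\big(F(y-x)-G(-x)\big).
\]
The two terms are bounded by $CB\jp x^{-2}\jp y^{-2}$ and $CB\jp y^{-3}\jp x^{-1}$, respectively.
\end{proof}

We apply the lemma with $G=F_1$, after scaling. Suppose that $X'(s)=(F_r*u(s))(X(s))$ and $|\nabla^k\varphi|\le B(r+|x|)^{-2-k}$ for $k=1,2$. Then \eqref{ident} gives
\begin{equation}\label{frame}
\Big|\frac{\rm d}{{\rm d}s}\int\varphi(y-X,s)\dd u-\int(\varphi_s-\La\varphi)(y-X,s)\dd u\Big|\le CBr^{-2\alpha}\Theta(X,s,r)^2.
\end{equation}
The radius $r>0$ may depend continuously on $s$. The field $F_r*u$ is bounded, continuous, and Lipschitz in $x$, so such a curve passes through every point. For constant $r$ we call it an \emph{$r$-trajectory}.

\begin{lemma}\label{decay}
There are $\e_0,C>0$ such that, if $\Theta(x,t,r)\le\e_0$, the following holds.
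\begin{itemize}
\item[(a)] Along the $r$-trajectory through $(x,t)$, we have $\Theta(X(s),s,r)\le C\Theta(x,t,r)$ for all $s\ge0$ with $|s-t|\le r^\alpha$.
\item[(b)] If $r^\alpha\le t$, then $\Theta(x,t,\varrho)\le C(\varrho/r)^{3\alpha/4}\Theta(x,t,r)$ for all $\varrho\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Put $\theta(s)=\Theta(X(s),s,1)$. Inequality \eqref{frame} with $\varphi=\omega$ gives $|\theta'|\le C(\theta+\theta^2)$. This proves (a), both forward and backward in time.

For (b), let $0<\kappa\le\frac12$ and $\kappa^\alpha\le\tau\le1$. Use \eqref{frame} on $[t-1,t]$ with $\varphi=P_{\tau+t-s}$, for which $\varphi_s=\La\varphi$. By \eqref{kernel} and (a),
\[
(P_\tau*u(t))(x)\le(P_{\tau+1}*u(t-1))(X(t-1))+C_\kappa\theta(t)^2\le C\theta(t)+C_\kappa\theta(t)^2.
\]
Next,
\[
\frac1{\kappa^2+|y|^2}\le C\int_{\kappa^\alpha}^1P_\tau(y)\frac{{\rm d}\tau}\tau+C\omega(y).
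\]
This is clear for $|y|>\frac12$. Otherwise put $\ell=\max(\kappa,|y|)$, and note that $P_\tau(y)\ge c\ell^{-2}$ for $\ell^\alpha\le\tau\le(2\ell)^\alpha$. Therefore
\[
\Theta(x,t,\kappa)\le C\kappa^\alpha\log(1/\kappa)\,\theta(t)+C_\kappa\theta(t)^2.
\]
Choose first $\kappa$ and then $\e_0$ so small that the right-hand side is at most $\kappa^{3\alpha/4}\theta(t)$. This estimate involves one and the same point $(x,t)$ on both sides, so it can be iterated. We obtain (b) for $\varrho=\kappa^n$, and hence for all $\varrho\le1$.
\end{proof}

\begin{lemma}\label{bounded}
Let $0\le t_1<t$, $\delta>0$ and $\varrho(s)=(t+\delta-s)^{1/\alpha}$. Let $X$ solve $X'=(F_{\varrho(s)}*u(s))(X)$ with $X(t)=x$. If $\Theta(X(s),s,\varrho(s))\le K\varrho(s)^{3\alpha/4}$ on $[t_1,t]$, then
\[
(P_\delta*u(t))(x)\le\|P_{t+\delta-t_1}*u(t_1)\|_\infty+CK^2(t+\delta-t_1)^{1/2}.
\]
\end{lemma}

\begin{proof}
Use \eqref{frame} with $\varphi=P_{t+\delta-s}$ and $r=\varrho(s)$. By \eqref{kernel} we may take $B=C$, so the right-hand side of \eqref{frame} is at most $CK^2(t+\delta-s)^{-1/2}$. Integrate in $s$.
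\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
(i) We first show that $(x_0,t_0)$ is regular if
\begin{equation}\label{crit}
\Theta(x_0,t_0,r)<\e_0\qquad\text{for some } r\text{ with } r^\alpha<t_0.
\end{equation}
By continuity, \eqref{crit} holds with the same $r$ in a neighborhood $U$ of $(x_0,t_0)$. By Lemma \ref{decay}(b), $\Theta(y,s,\varrho)\le K\varrho^{3\alpha/4}$ for $(y,s)\in U$ and $\varrho\le r$, with some $K$. In particular, $u(s)(B(y,\varrho))\le2K\varrho^{2-\alpha/4}$. Since $2-\alpha/4>1$, the potential $|F|*u$ is bounded on $U$. So the curves in Lemma \ref{bounded} have bounded speed in $U$, uniformly in $\delta$.

Fix $t_1<t_0$ close to $t_0$. For $(x,t)$ near $(x_0,t_0)$ and small $\delta$, the curve stays in $U$ on $[t_1,t]$, and $\varrho(s)\le r$. Lemma \ref{bounded} then bounds $P_\delta*u(t)$ near $(x_0,t_0)$, uniformly in $\delta$. Letting $\delta\to0$, we see that $(x_0,t_0)$ is regular.

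Now suppose that $u(t)(B(x,\varrho))\le\e_*\varrho^{2-\alpha}$ for all $\varrho\le R$. Summing over dyadic annuli, we get $\Theta(x,t,r)\le C\e_*+CMr^\alpha R^{-2}$. If $\e_*$ is small, \eqref{crit} holds for small $r$. Conversely, the upper limit in (i) is zero at every regular point. This proves the formula for $S_t$.

The bound on $\mathcal H^{2-\alpha}(S_t)$ follows from the density theorem \cite[Theorem 6.9]{Ma}: if $\limsup_{r\to0} r^{-s}\mu(B(x,r))\ge\e_*$ on a set $S$, then $\mathcal H^s(S)\le C\mu(\R^2)/\e_*$. The set $S_t$ is closed by definition. It is bounded because $\Theta(x,t,r)\to0$ as $|x|\to\infty$.

(ii) Let $r^\alpha=t/2$. We have $\Theta(\cdot,\cdot,r)\le Mr^{\alpha-2}$, and this is at most $\e_0$ if $t\ge T:=(CM)^{\alpha/(2-\alpha)}$. By Lemma \ref{decay}(b), we can use Lemma \ref{bounded} for every $x$, with $t_1=3t/4$, $\delta<t/4$ and $K=CMr^{\alpha/4-2}$. It gives
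\[
\|u(t)\|_\infty\le CMr^{-2}+CM^2r^{\alpha-4}\le CMt^{-2/\alpha}.
\]
By Lemma \ref{unique}, $u$ is smooth for $t>T$ and is the limit solution starting from $u(T)$. So \eqref{asym} follows from Theorem \ref{main}.

(iii) If $u_0\in L^1\cap L^\infty$, then $\Theta(y,0,\varrho)\le K\varrho^{3\alpha/4}$ for $\varrho\le1$, where $K$ depends only on $M$ and $\|u_0\|_\infty$. Choose $r\le1$ with $Kr^{3\alpha/4}$ small. We claim that
\[
\Theta(y,s,\varrho)\le CK\varrho^{3\alpha/4}\qquad\text{for all } y,\ s\le r^\alpha,\ \varrho\le r.
\]
If $\varrho^\alpha\ge s$, apply Lemma \ref{decay}(a) from time $0$ along the $\varrho$-trajectory ending at $(y,s)$. If $\varrho^\alpha<s$, use this case with the radius $s^{1/\alpha}$, and then Lemma \ref{decay}(b).

Lemma \ref{bounded} with $t_1=0$ now shows that $u$ is bounded on $[0,r^\alpha/2]$. By Lemma \ref{unique}, it is the classical solution there. The length of this interval depends only on $M$ and $\|u_0\|_\infty$, so the argument can be repeated as long as the classical solution stays bounded.
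\end{proof}

\section{Formation of Dirac masses}\label{sec:dirac}

In the plane we follow a local moment whose center is optimized at each time and whose radius shrinks to zero. The next lemma gives the sign of the drift term at the optimal center.

\begin{lemma}\label{coer}
Let $d=2$ and let $\mu\ge0$ be a finite measure with $\int\nabla\omega\dd\mu=0$. Let $\mu_0$ be its restriction to $B_{1/8}$, and $\mu_1=\mu-\mu_0$. Put
\[
m_0=\mu_0(\R^2),\quad J=\int|x|^2\dd\mu_0,\quad L=\int\omega^2\dd\mu_1,\quad N=\int\omega\dd\mu_1.
\]
Then $\Q(\omega,\mu)\ge cm_0(J+L)-CN(J+N)$.
\end{lemma}

\begin{proof}
We have $\nabla\omega=-2x\omega^2$, and $D^2\omega\le-{\rm Id}$ on $\overline{B_{1/4}}$. So $Q_\omega\ge1/4\pi$ for distinct points of this ball. The hypothesis gives $|\int x\omega^2\dd\mu_0|=|\int x\omega^2\dd\mu_1|\le N$. Hence
\[
\Q(\omega,\mu_0)\ge c\iint|x-y|^2\omega(x)^2\omega(y)^2\dd\mu_0\dd\mu_0\ge cm_0J-CN^2.
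\]
Let $G=F\mathbf 1_{|z|>1/4}$. By Lemma \ref{comm} and the hypothesis,
\[
\Q(\omega,\mu_1)=\iint\nabla\omega(x)\cdot G(y)\,\mu_0({\rm d}x)\mu_1({\rm d}y)+O(N^2).
\]
Adding the cross terms, we are left with the kernel $k=2Q_\omega(x,y)+\nabla\omega(x)\cdot G(y)$ for $|x|<\frac18\le|y|$. If $|y|\le\frac14$, then $k\ge1/2\pi$. If $|y|>\frac14$, then $y\cdot(y-x)\ge|y|^2/2$, and
\[
k=\nabla\omega(y)\cdot F(y-x)-\nabla\omega(x)\cdot\big(F(y-x)-F(y)\big)\ge c\,\omega(y)^2-C|x|^2\omega(y).
\]
So $\iint k\dd\mu_0\dd\mu_1\ge cm_0L-CJN$.
\end{proof}

\begin{proposition}\label{atom}
There are $\eta_0,C>0$ with the following property. Let $u$ be a weak solution in the plane, and let $0<\eta\le\eta_0$, $m,t,\delta_0>0$ and $0<R\le\infty$. Assume that
\[
u(s)(B_R)\le(1+\eta)m\quad\text{and}\quad u(s)(B_{R/4})\ge(1-\eta)m\qquad\text{for }0\le s\le t,
\]
that $Z_0:=\int\omega(x/\delta_0)\dd u_0\ge(1-\eta)m$, that $M\delta_0^2R^{-2}\le\eta m$, and that
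\[
E:=C\big(\delta_0^2t^{-1}+Mt\delta_0^{-\alpha}+M^2t\delta_0^2R^{-4}\big)\le\eta m.
\]
Then $u(t)$ has an atom of mass at least $Z_0-E$ in $\overline{B_{R/2}}$.
\end{proposition}

\begin{proof}
Since $\alpha<2$, we can fix $\gamma\in(\frac12,\frac1\alpha)$. For $0\le s<t$, put
\[
\delta(s)=\delta_0(1-s/t)^\gamma,\qquad Z(s)=\max_{|a|\le R/2}\int\omega\Big(\frac{x-a}{\delta(s)}\Big)\dd u(s).
\]
The function $Z$ is locally Lipschitz. The time derivative given by \eqref{ident} is Lipschitz in $a$, locally uniformly in $s$. So, for almost every $s$, the integral is differentiable for all $a$ at once, and $Z'(s)$ is its derivative at any maximizer $a$.

Consider a time at which $Z\ge(1-3\eta)m$. For $|a|=R/2$ the integral is at most $2\eta m+16M\delta^2R^{-2}\le18\eta m$, so a maximizer $a$ is interior. Let $\mu$ be the image of $u(s)$ under $x\mapsto(x-a)/\delta$. Then $\int\nabla\omega\dd\mu=0$, and we use the notation of Lemma \ref{coer}.

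The mass of $u(s)$ outside $B_R$ contributes to $N$ an amount $N_\infty\le4M\delta^2R^{-2}\le4\eta m$. The integral of $1-\omega$ over the remaining mass is at most $8\eta m$. So the part of $\mu_1$ which comes from $B_R$ has mass at most $C\eta m$. With the Cauchy--Schwarz inequality, we obtain
\[
m/2\le m_0\le2m,\qquad N\le C\eta m,\qquad N^2\le C\eta mL+2N_\infty^2.
\]
For small $\eta_0$, Lemma \ref{coer} gives $\Q(\omega,\mu)\ge cm(J+L)-CN_\infty^2$. The quantity $I=\int|x|^2\omega^2\dd\mu$ is at most $J+N$, so $I^2\le Cm(J+L)+CN_\infty^2$. Hence $\Q(\omega,\mu)\ge cI^2-CN_\infty^2$. By \eqref{ident},
\begin{align*}
Z'&=\delta^{-2}\Q(\omega,\mu)-2|\delta'|\delta^{-1}I-\delta^{-\alpha}\int\La\omega\dd\mu\\
&\ge c(I/\delta)^2-2|\delta'|(I/\delta)-CM\delta^{-\alpha}-CM^2\delta^2R^{-4}\\
&\ge-C\big(|\delta'|^2+M\delta^{-\alpha}+M^2\delta^2R^{-4}\big).
\end{align*}
By the choice of $\gamma$, the last expression is integrable on $(0,t)$, and its integral is at least $-E$. A continuity argument now shows that $Z(s)\ge Z_0-E\ge(1-2\eta)m$ for all $s<t$.

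Let $s\nearrow t$. The maximizers stay bounded (by tightness if $R=\infty$), so they have a limit point $a$. Since $\delta(s)\to0$, narrow continuity implies that every closed ball centered at $a$ has $u(t)$-mass at least $Z_0-E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
(i) We may assume that $\eta\le\eta_0$. Apply Proposition \ref{atom} with $R=\infty$, $m=M$, with $\eta/2$ in place of $\eta$, and with $\delta_0^2=c\eta Mt$. Here $c$ is chosen so that the first term of $E$ is at most $\eta M/4$. The second term is at most $\eta M/4$ if $t\le c_\eta M^{\alpha/(2-\alpha)}$. Finally, $Z_0\ge M-I_0\delta_0^{-2}\ge(1-\eta/2)M$ if $t\ge C_\eta I_0M^{-2}$.

(ii) The scaling \eqref{scal} maps the problems \eqref{reg} to problems of the same form, so we may take $M=1$. Let $I_0\le\tau^2$, with $\tau\le1$ to be chosen. By Lemma \ref{energy},
\begin{equation}\label{smallE}
\limsup_{\e\to0}\int_0^\tau\E_\e[u_\e]\dd t\le C\tau.
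\end{equation}
Let $\delta\le1$. Apply \eqref{BV} to a cutoff which is supported in $B_\delta$ and equals one on $B_{\delta/2}$. It gives $u(t)(B_\delta)\ge1-C\tau\delta^{-2}$ for $t\le\tau$. By \eqref{smallE} and Fatou's lemma,
\[
\int_0^\tau(u\otimes u)\big(\{x\ne y\}\cap (B_\delta\times B_\delta)\big)\dd t\le C\delta^{d-2}\tau.
\]
So $p(t)=(u\otimes u)(\{x=y\})$ satisfies
\[
\frac1\tau\int_0^\tau(1-p)\dd t\le C(\delta^{d-2}+\tau\delta^{-2}).
\]
Choose $\delta$, and then $\tau=c_\eta$, so that this is at most $\eta^2$. Then $p\ge1-\eta$ outside a set of measure at most $\eta\tau$. As $p$ is the sum of the squared masses of the atoms, the largest atom has mass at least $p$.
\end{proof}

\section{The profile around a Dirac mass}\label{sec:halo}

\begin{proof}[Proof of Theorem \ref{halo}]
We take $x_0=0$ and $t_0=0$. Constants may now depend on $m$, $M$ and the test function.

\emph{Step 1: the atom persists.} Choose $R$ with $u_0(\overline{B_R})\le(1+\eta/2)m$, where $\eta=\min(\eta_0,\frac18)$. By narrow continuity, the first two hypotheses of Proposition \ref{atom} hold for small $t$. Take $\delta_0=t^\gamma$ with $\frac12<\gamma<\frac1\alpha$. Then $Z_0\ge m$, and $E\to0$ as $t\to0$. So, for small $t$, there is an atom $X(t)\in\overline{B_{R/2}}$ of mass $m(t)\ge m-o(1)$. It is the only atom of mass at least $2m/3$ in this ball. The function $(x,t)\mapsto u(t)(\{x\})$ is upper semicontinuous. Hence $X$ has a closed graph and is continuous, and $m(t)\to m$.

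From now on $o(1)$ refers to $h,r\to0$, uniformly in $t\in[0,h]$. Let $\mu_1$ be the image of $u(t)-m(t)\delta_{X(t)}$ under $x\mapsto(x-X(t))/r$. Put $N=\int\omega\dd\mu_1$ and $L=\int\omega^2\dd\mu_1$. For each $\eta'>0$ there is $R'>0$ such that $u(t)(B(X(t),R'))-m(t)\le\eta'$ for small $t$. By the Cauchy--Schwarz inequality, $N^2\le2\eta'L+2M^2(r/R')^4$. Thus
\begin{equation}\label{Nsmall}
N=o(1),\qquad N^2=o(1)\,(L+r^{2-\alpha}).
\end{equation}
Away from the origin, the measure on the left of \eqref{haloeq} is
\[
W_{h,r}=\frac{r^{\alpha-2}}h\int_0^h\mu_1\dd t.
\]

\emph{Step 2: a balance of fluxes.} Let $\psi=\omega+\varphi$, where $\varphi\in C_c^\infty(\R^2\setminus\{0\})$ and $|\varphi|\le(1-\omega)/2$. Then $|\psi|\le1$, and $\psi$ has a unique, nondegenerate maximum at $0$. Put
\[
Z(t)=\max_{|a|\le R/2}\int\psi\Big(\frac{x-a}r\Big)\dd u(t).
\]
If $|a-X(t)|\ge r$, the integral is at most $\frac34m+\frac18m+o(1)$. Otherwise it equals $m(t)\psi((X(t)-a)/r)+O(N)$. So $Z=m+o(1)$, and any maximizer is an interior point $a=X(t)+r\xi$ with $\xi=o(1)$.

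Write $\psi_\xi=\psi(\cdot-\xi)$ and $\mu=m(t)\delta_0+\mu_1$. The maximizer satisfies
\begin{equation}\label{critpt}
m(t)\nabla\psi_\xi(0)=-\int\nabla\psi_\xi\dd\mu_1,
\end{equation}
and therefore $|\xi|\le CN$. Lemma \ref{comm} with $G=F\mathbf 1_{|y|>1}$, together with \eqref{critpt}, gives
\[
\Q(\psi_\xi,\mu_1)=m(t)\nabla\psi_\xi(0)\cdot\int G\dd\mu_1+O(N^2).
\]
Adding the interaction of $\mu_1$ with the atom, we find
\[
\Q(\psi_\xi,\mu)=m(t)\int\big(\nabla\psi_\xi(y)-\mathbf 1_{|y|\le1}\nabla\psi_\xi(0)\big)\cdot F(y)\dd\mu_1+O(N^2).
\]
The integrand is Lipschitz in $\xi$ with constant $C\omega(y)$. So we may replace $\xi$ by $0$, at the cost of another $O(N^2)$. We differentiate $Z$ as in Proposition \ref{atom} and use $|\La\psi|\le C\omega$. For almost every $t$,
\[
r^\alpha Z'=r^{\alpha-2}\Big(m(t)\int\nabla\psi\cdot F\dd\mu_1+O(N^2)\Big)-m\La\psi(0)+o(1).
\]
Now average over $[0,h]$. The left-hand side gives $r^\alpha h^{-1}(Z(h)-Z(0))=o(1)$. By \eqref{Nsmall} and $|\nabla\psi\cdot F|\le C\omega^2$, we arrive at
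\begin{equation}\label{balance}
\int\nabla\psi\cdot F\dd W_{h,r}=\La\psi(0)+o(1)\Big(1+\int\omega^2\dd W_{h,r}\Big).
\end{equation}

\emph{Step 3: identification of the limit.} Take $\varphi=0$ in \eqref{balance}. Since $\nabla\omega\cdot F=\omega^2/\pi$, we get $\int\omega^2\dd W_{h,r}\to\pi\La\omega(0)$. So the measures $W_{h,r}$ are locally bounded. Let $W$ be a vague limit on $\R^2\setminus\{0\}$. The same relation with $\varrho r$ in place of $r$ shows that
\begin{equation}\label{growth}
W(B_\varrho\setminus\{0\})\le C\varrho^{2-\alpha}\qquad\text{for all }\varrho>0.
\end{equation}
Subtract the case $\varphi=0$ from \eqref{balance}. By linearity, every $\varphi\in C_c^\infty(\R^2\setminus\{0\})$ satisfies
\[
\int\nabla\varphi\cdot F\dd W=\La\varphi(0)=-\A\int\frac{\varphi(x)}{|x|^{2+\alpha}}\dd x.
\]
The function $c_*|x|^{-\alpha}$ solves this equation, because $\nabla\cdot(|x|^{-\alpha}F)=\frac\alpha{2\pi}|x|^{-2-\alpha}$ away from $0$. So $\widetilde W=W-c_*|x|^{-\alpha}$ satisfies $\nabla\cdot(\widetilde WF)=0$ there. In polar coordinates, this means that $\widetilde W=\varrho\dd\varrho\otimes\sigma$ for a signed measure $\sigma$ on the circle. If $\sigma\ne0$, the total variation of $\widetilde W$ on $B_\varrho$ grows like $\varrho^2$, which contradicts \eqref{growth}. Hence $W=c_*|x|^{-\alpha}$, and \eqref{haloeq} follows.
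\end{proof}

\end{document}
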